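\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,total={5.9in,9in}]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\red}{\mathrm{red}}

\begin{document}
\title[Planar models of lowest degree]{Planar Models of Lowest Degree for Foliations of Kodaira Dimension Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32M25, 14E07, 14J27}
\keywords{Singular holomorphic foliation, Cremona transformation, Kodaira dimension}

\begin{abstract}
Pereira, and then Guillot and Mendes, realized three quotients of linear foliations as foliations of degree two on the projective plane. These quotients have Kodaira dimension zero. We determine the lowest degree of a planar model for every foliation of Kodaira dimension zero on a rational surface. If there is no rational first integral, this degree is at most four. We give equations of lowest degree for the eight rigid quotients of abelian surfaces, and we lower from three to two the degree of the known models for the quotients of linear foliations by the standard Cremona involution. If there is a first integral, the foliation is an isotrivial elliptic fibration, and the lowest degree is an explicit, unbounded function of its singular and multiple fibers.
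\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

Let $\cF$ be a singular holomorphic foliation on a complex rational surface. A \emph{planar model} for $\cF$ is a foliation on $\PP^2$ birationally equivalent to it. We denote by $\delta(\cF)$ the lowest degree of such a model.

Brunella asked for a planar model of lowest degree for his very special foliation $\cF_3$ \cite[p.~54]{Br}, and Pereira found one of degree two \cite{Pe}. Guillot and Mendes did the same for Santos's foliations $\cF_4$ and $\cF_6$ \cite[Thms.~2 and~3]{GM}. They also gave models of degree three for the quotients of linear foliations by the standard Cremona involution \cite[Thm.~10]{GM}. Rational fibrations aside, these quotients all have Kodaira dimension zero. We compute $\delta$ for the whole of this class.

A foliation of Kodaira dimension zero without rational first integral is birationally a quotient, described by an essentially unique triple $(H,v,G)$ (Proposition~\ref{prop:class}). Here,
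\begin{itemize}
\item $H$ is a connected commutative algebraic group of dimension two;
\item $v$ is an invariant vector field on $H$ with Zariski-dense orbits; and
\item $G$ is a cyclic group of automorphisms of $H$, of order $n$, which multiplies $v$ by the $n$-th roots of unity.
\end{itemize}
The foliations of \cite{GM} have $H=\CC^*\times\CC^*$. If $H$ is an abelian surface, there are linear coordinates in which $v=\partial/\partial z_1$ and $G$ consists of the maps $(z_1,z_2)\mapsto(\zeta z_1,\zeta^kz_2)$ with $\zeta^n=1$, where $0\le k<n$. We then say that the foliation has \emph{type} $(n,k)$.

\begin{theorem}\label{thm:main}
Let $\cF$ be a foliation of Kodaira dimension zero on a rational surface, without rational first integral. Then $\delta(\cF)\le4$. More precisely, one of the following holds.
\begin{enumerate}
\item[(a)] $H$ is $\CC^*\times\CC^*$ or $\CC^*\times\CC$. Then $\delta(\cF)=1$ if $n=1$, and $\delta(\cF)=2$ otherwise.
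\item[(b)] $H$ is an extension of an elliptic curve by $\CC^*$ or $\CC$. Then either $n=2$ and $\delta(\cF)=3$, or $n\in\{3,4,6\}$ and $\delta(\cF)=2$.
\item[(c)] $H$ is an abelian surface, and
\[\delta(\cF)=1+\left\lceil\frac{3}{n-k-1}\right\rceil.\]
The types that occur are exactly the following:
\[\begin{array}{c|l}
\delta(\cF)&(n,k)\\ \hline
2&(6,1),\ (8,3),\ (10,3),\ (12,5),\ (12,7)\\
3&(4,1),\ (5,2),\ (8,5),\ (10,7)\\
4&(3,1),\ (5,3).
\end{array}\]
\end{enumerate}
\end{theorem}

The types $(n,1)$ give one-parameter families. Each of the other eight types is a single birational class, for which we give an equation.

\begin{theorem}\label{thm:eq}
The following vector fields define planar models of lowest degree for the indicated types. Those in three variables are written in homogeneous coordinates, and the others in affine ones.
\begin{align*}
(5,2):\quad&x(x^2+3xy+y^2)\partial_x-y(x-z)^2\partial_y+z(y^2+3yz+z^2)\partial_z,\\
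(5,3):\quad&(x-1)(x^2-2xy+2y^2+2x^2y-3xy^2)\partial_x\\
&\qquad+y(y-1)(x^2-2xy+2y^2+2x-3y)\partial_y,\\
(8,5):\quad&xz^2\partial_x-y(x^2-6xy+y^2)\partial_y-z(x^2-12xy+3y^2-3xz+3yz+z^2)\partial_z,\\
(10,3):\quad&(y-2x^2)\partial_x+(54+72x+12x^2-3xy)\partial_y,\\
(10,7):\quad&\big((7x+12)y-4x^3-36x^2-144x-162\big)\partial_x\\
&\qquad+\big(10y^2-6(x^2+6x+30)y+108(x+6)\big)\partial_y,\\
(12,5):\quad&(y-2x^2)\partial_x+\big(6x-3xy+\tfrac{3}{11}(9+7\sqrt3)(x+1)^2\big)\partial_y.
\end{align*}
The types $(8,3)$ and $(12,7)$ are given, for $\kappa^2=2$ and $\kappa^2=1/3$ respectively, by
\begin{equation}\label{eq:kappa}
x(y-x)\partial_x+\big((y-x)(z-y)+\kappa xy\big)\partial_y+\big(\kappa(\kappa-1)xy+(2-\kappa)xz-\tfrac12z^2\big)\partial_z.
\end{equation}
\end{theorem}

Case (a) of Theorem~\ref{thm:main} shows that the cubic models of \cite[Thm.~10]{GM} are not optimal.

\begin{theorem}\label{thm:cremona}
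For $\lambda\in\CC\setminus\mathbb{Q}$, the quotient of the foliation of $X\partial_X+\lambda Y\partial_Y$ by the involution $(X,Y)\mapsto(1/X,1/Y)$ has the planar model of lowest degree
\[2x(1-x)\partial_x+\big(y(1-x)+\lambda(x-y^2)\big)\partial_y.\]
\end{theorem}

A foliation of Kodaira dimension zero with a rational first integral is an isotrivial fibration of genus one. Consider its relatively minimal model. On a rational surface there is at most one multiple fiber. Let $m$ be its multiplicity, with $m=1$ if there is none. Let $\mu$ be the greatest multiplicity of a component of a non-multiple fiber. Thus $\mu$ is $2$, $3$, $4$ or $6$ if there is a fiber of type $I_0^*$, $IV^*$, $III^*$ or $II^*$ respectively, and $\mu=1$ otherwise.

\begin{theorem}\label{thm:fib}
Let $\cF$ be defined by an isotrivial fibration of genus one on a rational surface. Then
\begin{equation}\label{eq:fib}
\delta(\cF)=\begin{cases}1+\lceil 3m/\mu\rceil&\text{if }\gcd(m,\mu)=1,\\ 2+\lfloor 3m/\mu\rfloor&\text{if }\gcd(m,\mu)>1,\end{cases}
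\end{equation}
except when the non-multiple singular fibers are
\begin{itemize}
\item $I_0^*,I_0^*$, with any $m$, in which case $\delta(\cF)=3$;
\item $I_0^*,IV,II$, with $m=1$, in which case $\delta(\cF)=2$; or
\item $IV^*,IV$, with $m=2$, in which case $\delta(\cF)=2$.
\end{itemize}
\end{theorem}

Every $m$ occurs with every Jacobian fibration \cite[Ch.~V]{CD}, so no uniform bound holds once first integrals are allowed.

The description by quotients comes from McQuillan's classification \cite{McQ}, and the possible orders $n$ were found by Pereira \cite{Pe}; see also \cite[Sect.~4.1]{FP}. Some of the upper bounds in Theorem~\ref{thm:main}(c) are known or implicit in the literature. The types $(n,1)$ are those of Lins Neto's exceptional families \cite{LN1,LN2}; their description as quotients is studied in \cite{McQ,Gu1} and, most recently, in \cite{GMMP}. The equations for $(10,3)$, $(10,7)$ and $(12,5)$ will be read off from Guillot's work on the Chazy IX and X equations \cite{Gu2}. Guillot and Ram\'irez \cite{GR} found quadratic vector fields whose first integrals and symmetries have the degrees expected of the types $(8,3)$ and $(12,7)$, and we claim no priority for the existence of quadratic models in these two cases. Our equations for these and the other types come from classical integrable systems. We know of no earlier proof that any of the models of degree three or more is optimal.

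Section~\ref{sec:back} collects the background. Section~\ref{sec:quot} relates the degree of a planar model to a cyclic cover of the plane, and also gives the groups of birational automorphisms of the foliations in Theorem~\ref{thm:main}. Cases (a) and (b) of that theorem, and Theorem~\ref{thm:cremona}, are proved in Section~\ref{sec:lin}. Case (c) and Theorem~\ref{thm:eq} are proved in Section~\ref{sec:ab}, and Theorem~\ref{thm:fib} in Section~\ref{sec:fib}.

\section{Background material on foliations and elliptic surfaces}\label{sec:back}

\subsection{On the canonical bundle of a foliation}\label{sec:can}
Our reference is \cite{Br}. The canonical bundle $K_\cF$ is represented by the divisor of poles minus zeros of any rational vector field tangent to $\cF$. For a foliation of degree $d$ on $\PP^2$ it is $\mathcal{O}(d-1)$. Hence, if $\sigma:M\to\PP^2$ is a birational morphism and $L$ is the pull-back of a line,
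\begin{equation}\label{eq:deg}\deg\sigma_*\cF=1+K_\cF\cdot L.\end{equation}
A polynomial vector field of degree $d$ on $\CC^2$, or a homogeneous one on $\CC^3$, defines a foliation of degree at most $d$.

Let $\pi$ be the blow-up of a point $p$, with exceptional curve $E$. Take a local $1$-form with isolated zeros defining $\cF$, and let $l(p)$ be the order along $E$ of its pull-back. Then
\begin{equation}\label{eq:blow}K_{\pi^*\cF}=\pi^*K_\cF+(1-l(p))E.\end{equation}
If $p$ is a regular point or a reduced singularity, then $l(p)\le1$, the curve $E$ is invariant, and the new singularities are reduced. The Kodaira dimension of $\cF$ is that of $K_\cF$ on a model with reduced singularities. We use two facts from the classification.
\begin{itemize}
\item A foliation of Kodaira dimension zero is birationally the quotient, by a finite cyclic group of automorphisms, of the foliation generated by a holomorphic vector field with isolated zeros on a smooth projective surface (\cite[Thm.~IV.3.6]{McQ}; see \cite[Sect.~4.1]{FP}).
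\item The foliation defined by a fibration has Kodaira dimension zero if and only if the fibration is isotrivial of genus one \cite[Ch.~9]{Br}.
\end{itemize}

\subsection{Isotrivial rational elliptic surfaces}\label{sec:ell}
See \cite[Ch.~V]{CD}. Let $S\to\PP^1$ be a relatively minimal fibration of genus one on a rational surface, with general fiber $F$. Then $S$ is the plane blown up nine times, and $F\sim-mK_S$. If $m>1$, the only multiple fiber is $mF_0$, with $F_0\sim-K_S$.

If the fibration is isotrivial, $F_0$ is smooth. The other singular fibers have types among $II$, $III$, $IV$, $I_0^*$, $IV^*$, $III^*$, $II^*$. These types have Euler numbers $2,3,4,6,8,9,10$, and the Euler numbers of the fibers add up to $12$.

An isotrivial fibration with fiber $E$ is birational to $(E\times B)/\Gamma\to B/\Gamma$, for a curve $B$ and a finite group $\Gamma$ acting faithfully on both factors \cite{Se}. The stabilizer of a point of $B$ is cyclic. Over the multiple fiber it is generated by a translation of $E$ of order $m$. Over a fiber $I_0^*$ it is generated by a rotation of order two, and over a fiber $IV$ or $IV^*$ by a rotation of order three.

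\section{Quotient foliations and cyclic covers of the plane}\label{sec:quot}

\subsection{The cover attached to a planar model}\label{sec:cover}
A \emph{presentation} of $\cF$ is a triple $(Z,v,G)$ with the following properties. The surface $Z$ is smooth and projective, and $v$ is a holomorphic vector field on it with isolated, reduced singularities. The group $G\subset\operatorname{Aut}(Z)$ is cyclic of order $n$ and acts faithfully on the line $\CC v$. Its non-trivial elements have isolated fixed points. Finally, the quotient foliation is birational to $\cF$.

Let $M$ be a smooth projective model of $Z/G$, and let $M'$ be its normalization in the field $\CC(Z)$. Take an irreducible curve $C\subset M$ and a component $C'\subset M'$ of its preimage, with ramification index $e$. At general points of these curves there are coordinates $(s,w)$ and $(t,w)$ with $C=\{s=0\}$ and $s=t^e$. The subgroup of order $e$ of $G$ acts by multiplying $t$ by roots of unity, and the map $M'\dashrightarrow Z$ is holomorphic at these points.

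Write a local non-vanishing generator of $\cF$ as $v_0=\phi v$. Let $a_C$ be the order of $\phi$ along $C'$, normalized so that $s$ has order one.

\begin{lemma}\label{lem:cover}
\begin{enumerate}
\item[(i)] We have $a_C\ge0$. If $C'$ is not contracted in $Z$, then $e=1$ and $a_C=0$.
\item[(ii)] For a planar model of degree $d$, we have $\sum_Ca_C\deg C=d-1$, and $\CC(Z)=\CC(x,y)(\sqrt[n]{P})$ for a polynomial $P(x,y)$ of degree $n(d-1)$. In particular, $d\ge2$ if $n\ge2$, and $d\ge3$ if $n=2$ and $Z$ is not rational.
\item[(iii)] On a model with reduced singularities, $H^0(K_\cF^{\otimes N})$ is spanned by $v^{-N}$ if $n\mid N$, and is zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $C'$ is not contracted, then $e=1$ because fixed points are isolated. Moreover $M'\dashrightarrow Z$ is a local isomorphism at a general point of $C'$, so $a_C=0$.

Otherwise, $C'$ appears as an exceptional curve after finitely many blow-ups of $Z$. By Section~\ref{sec:can}, it is invariant and $v$ does not vanish along it. Then $v_0$ is tangent to $C$, so it lifts to a holomorphic vector field in $(t,w)$. Thus $\phi$ has no pole along $C'$.

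(ii) Choose a general line at infinity, and let $v_0=\phi v$ be a polynomial generator with isolated zeros. It has a pole of order $d-1$ at infinity. The group $G$ acts faithfully on $\CC\phi$. Hence $\phi$ generates $\CC(Z)$ over $\CC(x,y)$, and $P=\phi^n$ lies in $\CC(x,y)$. The divisor of $P$ is $n\sum a_CC$ minus $n(d-1)$ times the line at infinity. With (i), this gives the first assertion. If $n\ge2$, then $P$ cannot be constant. If $n=d=2$, then $Z$ is birational to the irreducible quadric $\phi^2=P$, which is rational.

(iii) By (i), $v^{-n}$ is a holomorphic section of $K_\cF^{\otimes n}$. Conversely, write a section of $K_\cF^{\otimes N}$ as $fv^{-N}$, with $f\in\CC(Z)$. Any given curve of $Z$ lies over a curve of some blow-up of the model, on which the section is still holomorphic by \eqref{eq:blow}. By (i), $f$ has no pole along that curve. Thus $f$ is constant, and invariance under $G$ forces $f=0$ or $n\mid N$.
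\end{proof}

\subsection{Foliations without first integral}
The next statement is a form of McQuillan's classification. Its part on automorphisms is in the spirit of \cite{CF}.

\begin{proposition}\label{prop:class}
The foliations of Kodaira dimension zero without rational first integral are, birationally, the quotients defined by the triples $(H,v,G)$ of the introduction. The foliation determines $(H,\CC v,G)$ up to isomorphism, and has a presentation in which $Z$ compactifies $H$. Its group of birational automorphisms is $H^G\rtimes(A/G)$, where $H^G$ is the subgroup fixed by $G$ and $A$ is the group of automorphisms of $H$ preserving $\CC v$.
\end{proposition}

\begin{proof}
Take a surface $Y$, a vector field $v$ and a cyclic group $G$ as in Section~\ref{sec:can}. The elements of $G$ multiply $v$ by constants. Let $H$ be the Zariski closure of the flow of $v$ in $\operatorname{Aut}^0(Y)$. It is connected and commutative. As there is no first integral, $H$ has an open orbit by Rosenlicht's theorem, and it acts freely on this orbit by commutativity. We identify $H$ with the orbit. Since $G$ normalizes $H$, it acts on it by affine maps.

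By density, an endomorphism of $H$ is determined by its effect on $v$. So the elements of $G$ fixing $v$ are translations, and we divide $H$ and $G$ by them. For the same reason, the linear part $g$ of a generator of $G$ now satisfies
\begin{equation}\label{eq:cyc}\Phi_n(g)=0,\end{equation}
where $\Phi_n$ is the cyclotomic polynomial. If $n>1$, the endomorphism $1-g$ is therefore onto. Hence $G$ has a fixed point, which we take as the origin.

Conversely, take a triple. By Chevalley's theorem, $H$ is one of the groups in Theorem~\ref{thm:main}; the group $\CC^2$ has no dense one-parameter subgroup. We compactify $H$ equivariantly as follows.
\begin{itemize}
\item For $\CC^*\times\CC^*$, take a smooth projective toric surface whose fan is $G$-invariant. The zeros of $v$ have eigenvalues with non-rational ratio.
\item For $\CC^*\times\CC$, take $\PP^1\times\PP^1$. The zeros of $v$ are two saddle-nodes.
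\item For an extension of an elliptic curve, take the associated $\PP^1$-bundle. The field $v$ is transverse to all its fibers.
\item For an abelian surface, take $H$ itself.
\end{itemize}
A non-trivial element of $G$ fixes no curve of $H$ pointwise, by \eqref{eq:cyc}. Nor does it fix pointwise a boundary curve, since $v$ restricts to a non-zero vector field on such a curve. We thus have a presentation, and Lemma~\ref{lem:cover}(iii) shows that the Kodaira dimension is zero.

By the same lemma, a birational equivalence between two such quotients preserves $n$, and preserves $v^{-n}$ up to a constant. It therefore lifts to a birational map $H\dashrightarrow H'$ that conjugates $G$ to $G'$ and maps $v$ to a multiple $cv'$. The graph of this map is the Zariski closure of an orbit of $(v,cv')$, hence a coset of an algebraic subgroup of $H\times H'$. Both projections are birational, so the map is an affine isomorphism. This proves uniqueness.

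It also identifies the birational automorphisms with the normalizer of $G$ in $H\rtimes A$, modulo $G$. The group $A$ embeds in $\CC^*$ through its action on $v$, so it is commutative. The normalizer is thus $H^G\rtimes A$.
\end{proof}

For $\cF_3$, $\cF_4$ and $\cF_6$, the group $H^G$ has order $3$, $2$ and $1$, and $A$ has order $6$, $4$ and $6$. This recovers \cite[Thm.~5]{GM}.

\section{Quotients of linear and Riccati foliations}\label{sec:lin}

\subsection{Linear groups}
\begin{proof}[Proof of Theorems~\ref{thm:main}(a) and~\ref{thm:cremona}]
If $n=1$, we may take $v=X\partial_X+\lambda Y\partial_Y$ or $v=X\partial_X+\frac12\partial_t$. These have degree one, and a foliation of degree zero has a first integral. If $n\ge2$, Lemma~\ref{lem:cover}(ii) gives $\delta(\cF)\ge2$, and it remains to find quadratic models.

If $n=2$, then $g$ is the inversion of $H$, by \eqref{eq:cyc}. On $\CC^*\times\CC^*$, put $s=(X-1)/(X+1)$ and $t=(Y-1)/(Y+1)$. Then
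\[g(s,t)=(-s,-t),\qquad 2v=(1-s^2)\partial_s+\lambda(1-t^2)\partial_t.\]
The field of invariants is generated by $x=s^2$ and $y=st$. In these coordinates, $2sv$ is the vector field of Theorem~\ref{thm:cremona}. On $\CC^*\times\CC$ we have $2v=(1-s^2)\partial_s+\partial_t$, and the same substitution gives $2x(1-x)\partial_x+(y(1-x)+x)\partial_y$.

If $n>2$, then $H=\CC^*\times\CC^*$, since $\CC^*$ has only two automorphisms. By \eqref{eq:cyc}, $n\in\{3,4,6\}$. Let $\zeta$ be the eigenvalue of $g$ on $v$. Evaluation on $v$ embeds the character lattice in $\CC$ as a $\ZZ[\zeta]$-module of rank one. Since $\ZZ[\zeta]$ is principal, this module becomes $\ZZ[\zeta]$ after rescaling $v$. There is thus one triple for each $n$, and its quotient is $\cF_n$. It has a model of degree two by \cite{Pe} and \cite[Thms.~2 and~3]{GM}.
\end{proof}

\subsection{Extensions of elliptic curves}
In case (b) of Theorem~\ref{thm:main} we have $n>1$, because $H$ is not rational. That case follows from the next result, which also allows first integrals.

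\begin{proposition}\label{prop:ric}
Let $(Z,v,G)$ be a presentation of $\cF$ with $n>1$. Suppose that $Z$ is a $\PP^1$-bundle over an elliptic curve $E$, and that $v$ is transverse to its fibers. Then either $n=2$ and $\delta(\cF)=3$, or $n\in\{3,4,6\}$ and $\delta(\cF)=2$.
\end{proposition}

\begin{proof}
The group $G$ acts on $E$, and faithfully on its holomorphic vector fields. Hence $n\in\{2,3,4,6\}$ and $E/G=\PP^1$. The number $b$ of branch points is four if $n=2$, and three otherwise. Lemma~\ref{lem:cover}(ii) gives $\delta(\cF)\ge b-1$.

Consider a point of $E$ whose stabilizer has order $e>1$. Near its fiber, the flow of $v$ gives coordinates $(t,y)$, with $y\in\PP^1$, such that $v=\partial_t$ and the stabilizer acts by $(t,y)\mapsto(\epsilon t,\epsilon^jy)$, $\epsilon^e=1$. In the invariant coordinates $x=t^e$ and $u=y/t^j$, the quotient foliation is generated by $ex\partial_x-ju\partial_u$.

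Use these charts to fill in the fibers over the branch points. We obtain a model on a Hirzebruch surface $\mathbb{F}_a$. Its local generators project to generators of the sheaf of vector fields on $\PP^1$ vanishing at the branch points. Hence $K_\cF$ is $b-2$ times a fiber.

Replacing $u$ by $x^{\pm1}u$ preserves this description. These substitutions are the elementary transformations at the two points $u=0,\infty$ of the fiber $x=0$. If $a\ge2$, one of these points is off the negative section, and the transformation there lowers $a$ by one. If $a=0$, either one gives $\mathbb{F}_1$. We may thus suppose that $a=1$. Contracting the negative section gives a planar model of degree $b-1$, by \eqref{eq:deg}.
\end{proof}

\section{Quotients of abelian surfaces}\label{sec:ab}

\subsection{The eleven types}
Let $H=\CC^2/\Lambda$ be an abelian surface with $H/G$ rational. The form $\Omega=\dd z_1\wedge\dd z_2$ is not $G$-invariant, for otherwise it would give a holomorphic form on a resolution of $H/G$. Thus $k\ne n-1$. By \eqref{eq:cyc}, $k$ is prime to $n$, so $n>2$. Also, $\Lambda$ is a torsion-free $\ZZ[\zeta]$-module, for $\zeta$ a primitive $n$-th root of unity. Since $\Lambda$ has rank four, $n\in\{3,4,6\}$ or $n\in\{5,8,10,12\}$. All these rings are principal.

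In the first case $k=1$ and $H=(\CC/\ZZ[\zeta])^2$, with the scalar action.

In the second case $\zeta^{\pm1}$ and $\zeta^{\pm k}$ are the four roots of $\Phi_n$, so $k\neq1$. This leaves the eight types of Theorem~\ref{thm:eq}. The module $\Lambda$ has a single generator, which becomes $(1,1)$ after rescaling the coordinates. Hence the type determines the foliation. The orbits of $v$ are automatically Zariski-dense, since no elliptic curve has a group automorphism of order $n$.

\subsection{The lower bound}
\begin{proposition}\label{prop:low}
A planar model of degree $d$ of a foliation of type $(n,k)$ satisfies
\[(n-k-1)(d-1)\ge3.\]
\end{proposition}

\begin{proof}
Use the notation of Section~\ref{sec:cover}, with $Z=H$ and $M=\PP^2$. Write $\Omega=\psi\,\dd s\wedge\dd w$, and let $b_C$ be the order of $\psi$, normalized like $a_C$. Since $\Omega^{\otimes n}$ descends to the plane, $\sum b_C\deg C=-3$. By Lemma~\ref{lem:cover}(ii), it suffices to show that, for every $C$,
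\begin{equation}\label{eq:local}b_C+(n-k-1)a_C\ge0.\end{equation}
If $e=1$, both terms are non-negative.

Suppose that $e>1$. Then $C'$ is contracted to a fixed point of the subgroup of order $e$, at which we center the coordinates $z_1,z_2$. They are eigenfunctions of this subgroup, so
\[z_1=t^if_1(s,w),\qquad z_2=t^jf_2(s,w),\]
where $i,j\ge1$ and $f_1,f_2$ do not vanish at a general point of $C$. Comparing eigenvalues gives $j\equiv ki\pmod e$. Since $e$ divides $n$, the positive integer $(n-k)i+j$ is a multiple of $e$. Hence
\begin{equation}\label{eq:arith}(n-k)i+j\ge e.\end{equation}

The form $\omega=s^{1-j/e}\,\dd z_2=\frac jef_2\,\dd s+s\,\dd f_2$ is holomorphic and non-vanishing, and defines $\cF$. Choose $v_0$ with $i_{v_0}(\dd s\wedge\dd w)=\omega$. This vector field is tangent to $C$, and $\phi=v_0(z_1)$, so $a_C\ge i/e$. Moreover $\psi\omega=i_{v_0}\Omega=\phi\,\dd z_2$, which gives $b_C=a_C+j/e-1$. The left-hand side of \eqref{eq:local} is thus $(n-k)a_C+j/e-1$, and this is non-negative by \eqref{eq:arith}.
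\end{proof}

\subsection{Models from quasihomogeneous systems}
It remains to attain this bound for each type. Each construction starts from an irreducible threefold $\cX$ with an action of $\CC^*$, a vector field $D$ that raises weights by one, and a first integral $h$ of weight $n$. The surface $\cX/\CC^*$ is birational to the quotient of $\Sigma=\{h=1\}$ by the $n$-th roots of unity.

Suppose that $\Sigma$ is birational to an abelian surface on which $D$ is constant. Suppose also that the holomorphic $1$-forms have a basis of weights $-1$ and $-k$, whose second element vanishes on $D$. Then $D$ induces on $\cX/\CC^*$ a foliation of type $(n,k)$.

To recognize $\Sigma$, we often use Jacobi's construction \cite[Ch.~IIIa]{Mu}. Let $f(\xi)$ be square-free of degree five or six. Consider the pairs $(U,V)$, with $U(\xi)$ monic and quadratic, $\deg V\le1$, and $V^2\equiv f\pmod U$. They form an irreducible surface birational to the Jacobian of $\eta^2=f(\xi)$: a pair corresponds to the two points $(\xi_i,\eta_i)=(\xi_i,V(\xi_i))$ with $U(\xi_i)=0$. If $V=DU$, then $D\xi_i=-\eta_i/U'(\xi_i)$. The holomorphic forms
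\begin{equation}\label{eq:forms}
\sum\xi_i\,\dd\xi_i/\eta_i,\qquad\sum\dd\xi_i/\eta_i
\end{equation}
then take the values $-1$ and $0$ on $D$.

\subsubsection{The types $(3,1)$, $(4,1)$ and $(6,1)$}\label{sec:LN}
For completeness we give a short derivation. Let $\cX=\{h(p_1,q_1)=h(p_2,q_2)\}$, where $h$ is $p^3+q^3$, $q^2-p^4$ or $q^2-p^3$. The weights of $(p,q)$ are $(1,1)$, $(1,2)$ and $(2,3)$ respectively. Then $\Sigma$ is the square of an affine elliptic curve. Its constant vector fields are the combinations $D$ of the Hamiltonian fields $D_1,D_2$ of the two copies of $h$.

For $n=3$, $\cX$ is the cone over a smooth cubic surface $M$, and $D$ is quadratic. It gives a section of $TM\otimes\mathcal{O}(1)$, so $-K_M-K_\cF$ is effective. By \eqref{eq:deg}, any contraction of $M$ onto the plane gives a model of degree at most four.

For $h=q^2-p^j$, take $D_i=2q_i\partial_{p_i}+jp_i^{j-1}\partial_{q_i}$, and put
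\[z=\frac{q_1+q_2}{p_1-p_2},\qquad R=\frac{p_1^j-p_2^j}{p_1-p_2}.\]
Since $q_1-q_2=R/z$, the functions $p_1,p_2,z$ are birational coordinates on $\cX$. In them,
\begin{align*}
zD_1&=\big(z^2(p_1-p_2)+R\big)\partial_{p_1}+(\partial R/\partial p_1-z^2)\,z\partial_z,\\
zD_2&=\big(z^2(p_1-p_2)-R\big)\partial_{p_2}-(\partial R/\partial p_2-z^2)\,z\partial_z.
\end{align*}
For $n=4$ these fields are homogeneous and cubic in $(p_1,p_2,z)$. For $n=6$ they are homogeneous and quadratic in $(p_1,p_2,z^2)$.

\subsubsection{The type $(5,2)$}
Take the periodic Volterra lattice $Da_j=a_j(a_{j+1}-a_{j-1})$, $j\in\ZZ/5\ZZ$; for its relation with Jacobians, see \cite{FV}. The polynomials $\sum a_j$, $\sum a_ja_{j+2}$ and $h=\prod a_j$ are first integrals. Let $\cX$ be the cone where the first two vanish, and put
\[U=\xi^2-(a_1+a_2+a_3)\xi+a_1a_3,\quad T_1=a_5(a_2+a_3-\xi),\quad T_2=a_4(a_1+a_2-\xi).\]
On $\cX$, modulo $U$, we have
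\[T_1+T_2\equiv\xi^2,\quad\xi T_1\equiv a_1a_5(a_3-\xi),\quad\xi T_2\equiv a_3a_4(a_1-\xi),\quad\xi T_1T_2\equiv h.\]
The middle two relations give $DU\equiv\xi(T_2-T_1)$, and hence $(DU)^2\equiv\xi^6-4h\xi$.

On $\Sigma$, the pair $(U,DU)$ determines $\xi T_1$ and $\xi T_2$ modulo $U$, and so determines all the $a_j$. Thus $\Sigma$ is birational to the Jacobian of $\eta^2=\xi^6-4\xi$. The weights of $\xi$ and $\eta$ are $1$ and $3$, so the forms \eqref{eq:forms} have weights $-1$ and $-2$.

The functions $(x,y,z)=(a_3,a_4,a_5)$ are birational coordinates on $\cX$, with
\[a_1=\frac{xy+(y+z)^2}{x-z},\qquad a_2=-\frac{yz+(x+y)^2}{x-z}.\]
In them, $(x-z)D$ is the cubic vector field of Theorem~\ref{thm:eq}.

\subsubsection{The type $(5,3)$}
Take the dressing chain of period five \cite{VS},
\[Da_j=a_j(a_{j+1}-a_{j+2}+a_{j+3}-a_{j+4}).\]
It has the first integrals $\sum a_j$, $\sum a_ja_{j+1}a_{j+2}$ and $h=\prod a_j$. Let $\cX$ be defined by the first two. The substitution $a_j=f_j+f_{j+1}$ shows that it is the cone over the Clebsch cubic $\sum f_j=\sum f_j^3=0$. Put
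\begin{gather*}
U=\xi^2+(a_1a_2+a_1a_4+a_3a_4)\xi+a_1a_2a_3a_4,\\
T_1=(a_1+a_3)\xi+a_1a_2a_3,\qquad T_2=(a_2+a_4)\xi+a_2a_3a_4.
\end{gather*}
Comparing coefficients gives, on $\cX$,
\begin{gather*}
\xi(T_1+T_2)=h-a_5U,\qquad T_1T_2=(\xi+a_2a_3)U-\xi^3,\\
DU=\xi(T_1-T_2)-(a_1-a_2+a_3-a_4)U.
\end{gather*}
Hence $(DU)^2\equiv4\xi^5+h^2\pmod U$.

On $\Sigma$ we have $U(0)\ne0$, so $(U,DU)$ determines $T_1$ and $T_2$. It then determines $a_4=U(0)/T_1(0)$, $a_1=U(0)/T_2(0)$, and the other $a_j$. Thus $\Sigma$ is birational to the Jacobian of $\eta^2=4\xi^5+1$. The weights of $\xi$ and $\eta$ are $2$ and $5$, so the forms \eqref{eq:forms} have weights $-1$ and $-3$.

The cubic equation of $\cX$ can be written
\[a_2a_3(a_5-a_1-a_4)=a_5(a_1+a_3)(a_2+a_4).\]
For fixed $x=(a_1+a_3)/a_3$ and $y=a_2/(a_2+a_4)$ it becomes linear. Solving it gives birational coordinates $(\tau,x,y)$ on $\cX$, with
\[a_2=\tau y(x^2-2xy+y),\qquad a_3=-\tau(x-2y+y^2).\]
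We have $Dx=(x-1)(2a_2-xa_3)$ and $Dy=(y-1)(a_2-2ya_3)$. Dividing by $\tau$ gives the quartic vector field of Theorem~\ref{thm:eq}.

\subsubsection{The types $(8,3)$ and $(12,7)$}\label{sec:HH}
Denote $D$ by a prime. Consider the H\'enon--Heiles system on its zero energy level,
\[r''=sr,\qquad s''=\tfrac32\kappa^2s^2+\tfrac12r^2,\qquad r'^2+s'^2=sr^2+\kappa^2s^3,\]
where $r$ and $s$ have weight two. Let $\cX$ be the quotient of this level by $(r,r')\mapsto(-r,-r')$. Put
\[x=\frac{r'}{r},\qquad y=\frac sx,\qquad z=\frac{s'-\kappa xs}{s-x^2}.\]
The energy relation becomes $r^2=z(s'+\kappa xs)-\kappa^2s^2$. So $x,y,z$ are birational coordinates on $\cX$, all of weight one.

We have $x'=s-x^2$ and $s'=(s-x^2)z+\kappa xs$, which give the first two components of \eqref{eq:kappa}. The third follows by differentiating the expression for $s'$ and comparing the result with
\[s''=\kappa^2s^2+\tfrac12(s-x^2)z^2+\kappa xsz.\]
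We now take two of the classical integrable cases \cite{Fo}.

For $\kappa^2=2$, there is the first integral $h=8r'(rs'-sr')-4s^2r^2-r^4$, of weight eight. Let $U=\xi^2-2s\xi-r^2$. Modulo $U$,
\[(DU)^2\equiv\xi\big(4(r'^2+s'^2)\xi+8r'(rs'-sr')\big),\qquad\xi^4\equiv4(sr^2+2s^3)\xi+4s^2r^2+r^4.\]
Hence $(DU)^2\equiv\xi^5+h\xi$. The coefficients of $U$ and $DU$ generate the function field of $\cX$, so $\Sigma$ is birational to the Jacobian of $\eta^2=\xi^5+\xi$. The weights of $\xi$ and $\eta$ are $2$ and $5$, and the type is $(8,3)$.

For $\kappa^2=1/3$, the functions $p_\pm=s\pm r$ satisfy $p_\pm''=\frac12p_\pm^2$. These equations have the first integrals $h_\pm=(p_\pm')^2-\frac13p_\pm^3$, and the energy relation reads $h_++h_-=0$. The involution exchanges the two signs. So $h=h_+^2$ is a function on $\cX$, of weight twelve, and $\Sigma$ is the product of affine elliptic curves $\{h_+=1,\ h_-=-1\}$.

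Let $\theta_\pm=\dd p_\pm/p_\pm'$. The forms $\theta_++\theta_-$ and $(\theta_+-\theta_-)/h_+$ are defined on $\cX$, and restrict to a basis of the holomorphic forms of the product. They have weights $-1$ and $-7$, and the second vanishes on $D$. The type is $(12,7)$.

\subsubsection{The type $(8,5)$}
Repeat the last construction with $p_\pm''=2p_\pm^3$ and $h_\pm=(p_\pm')^2-p_\pm^4$, where $p_\pm$ have weight one. Thus $\cX$ is the quotient of $\{h_++h_-=0\}$ by the exchange of the signs. Now $h=h_+^2$ has weight eight, and the two forms have weights $-1$ and $-5$.

Put $p_\pm=s\pm r$ and $t=r'/(2r)$. The system becomes
\[t'=r^2+3s^2-2t^2,\qquad(r^2)'=4tr^2,\qquad s''=2s^3+6sr^2,\]
and the equation of $\cX$ becomes $t'^2-s'^2=4(s^2-t^2)(2s^2-t^2)$. For $x=t+s$ and $y=t-s$, elimination of $r^2$ gives
\[x'y'=-xy(x^2-6xy+y^2),\qquad x''=3(x-y)x'-x(x^2-12xy+3y^2).\]
Thus $x$, $y$ and $z=x'/x$ are birational coordinates of weight one on $\cX$. In them, $zD$ is the cubic vector field of Theorem~\ref{thm:eq}.

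\subsubsection{The types $(10,3)$, $(10,7)$ and $(12,5)$}
Give $X,Y,Z$ the weights $1,2,3$. The Chazy IX and X equations correspond to $D=Y\partial_X+Z\partial_Y+Q\,\partial_Z$, with, respectively,
\[Q=54X^4+72X^2Y+12Y^2,\qquad Q=6X^2Y+\tfrac3{11}(9+7\sqrt3)(Y+X^2)^2.\]
Guillot proved the following \cite[Sect.~2]{Gu2}, building on Cosgrove's integration of these equations. The field $D$ has a first integral of weight $10$, respectively $12$, whose non-zero levels are birational to abelian surfaces. The constant vector fields on these levels are spanned by $D$ and by a field $W$ that raises weights by $3$, respectively $5$. For Chazy IX,
\begin{multline*}
W=(36X^4+12X^2Y+2Y^2-3XZ)\partial_X+(YZ-162X^5-72X^3Y-12XY^2+12X^2Z)\partial_Y\\
+(648X^6+108X^4Y-72X^3Z+Z^2)\partial_Z.
\end{multline*}
Hence the two fields $D$ give the types $(10,3)$ and $(12,5)$. Since $3\cdot7\equiv1\pmod{10}$, the displayed field $W$ gives the type $(10,7)$. In the coordinates $x=Y/X^2$ and $y=Z/X^3$, the fields $D/X$ and $W/X^3$ are those of Theorem~\ref{thm:eq}.

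\medskip
For every type we have found a model whose degree is at most the bound of Proposition~\ref{prop:low}, and therefore equal to it. This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:eq}.

\section{Isotrivial elliptic fibrations}\label{sec:fib}

We prove Theorem~\ref{thm:fib}, with the notation of Section~\ref{sec:ell}.

\subsection{The three exceptions}
Foliations of degree at most one are generated by holomorphic vector fields on $\PP^2$, whose algebraic orbits are rational. Hence $\delta(\cF)\ge2$ throughout this section.

Suppose that the fibers are $I_0^*,I_0^*$, or that they are $IV^*,IV$ and $m=2$. The cover $B\to B/\Gamma$ has ramification indices $(2,2,m)$ or $(3,3,2)$, so $B=\PP^1$. Let $T\subset\Gamma$ be the subgroup acting on $E$ by translations. The stabilizers of the points of $B$ generate $\Gamma$, so $G=\Gamma/T$ has order two or three respectively. The surface $(E\times\PP^1)/T$, with the vector field coming from $E$, satisfies the hypotheses of Proposition~\ref{prop:ric}. This gives $\delta(\cF)=3$ and $\delta(\cF)=2$ respectively.

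Suppose that the fibers are $I_0^*,IV,II$ and $m=1$. The fibration has a section and $j$-invariant zero. If we place these fibers at $t=0,\infty,1$, its Weierstrass equation is $q^2=p^3+t^3(t-1)$. This is the surface $\cX/\CC^*$ of Section~\ref{sec:LN} for $n=6$, normalized by $(p_1,q_1)=(t,t^2)$. The foliation is induced by $D_2$, so $\delta(\cF)=2$.

We exclude these three cases from now on. There is then exactly one non-reduced, non-multiple fiber $F^*$ if $\mu>1$. If $\mu=1$, let $F^*$ be a smooth fiber. The formula for the canonical bundle of a fibration \cite[Ch.~2]{Br} gives
\begin{equation}\label{eq:KF}K_\cF\sim K_S+2F-\sum_t(F_t-F_{t,\red})\sim F^*_{\red}.\end{equation}

\subsection{The lower bound}
Consider a planar model of degree $d$. Take birational morphisms $\pi:M\to S$ and $\sigma:M\to\PP^2$ relating the two models, with $M$ smooth. Let $L$ be the pull-back by $\sigma$ of a general line, and $\overline L=\pi(L)$. Let $\nu_p$ be the multiplicities of the successive strict transforms of $\overline L$ at the points blown up by $\pi$, and put $c=\sum\nu_p$. From $K_M\cdot L=-3$, and from \eqref{eq:deg}, \eqref{eq:blow} and \eqref{eq:KF}, we obtain
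\begin{equation}\label{eq:two}
F\cdot\overline L=m(3+c),\qquad d-1=F^*_\red\cdot\overline L+\sum_p(1-l(p))\nu_p.
\end{equation}

Let $f$ be a local first integral defining the fiber through $p$, on the surface containing $p$. The form $f_\red\,\dd f/f$ has isolated zeros, and $\dd f/f$ acquires a simple pole along the exceptional curve. Hence $l(p)+1$ is the multiplicity at $p$ of the reduced fiber.

This multiplicity is at most two, except at a single triple point over each fiber of type $II$, $III$ or $IV$. For each type we compare $\nu$ at the triple point with the sum of the $\nu_p$ over that fiber.
\begin{itemize}
\item For $IV$, the triple point is the singular point of the fiber.
\item For $III$, it is the second point $p_2$ of the resolution. Since $\nu_{p_1}\ge\nu_{p_2}$, the sum is at least $2\nu_{p_2}$.
\item For $II$, it is the third point $p_3$. The proximity inequalities $\nu_{p_1}\ge\nu_{p_2}+\nu_{p_3}$ and $\nu_{p_2}\ge\nu_{p_3}$ show that the sum is at least $4\nu_{p_3}$.
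\end{itemize}
Let $\rho=1$ if there is a fiber $IV$. Let $\rho=2$ if there is a fiber $III$ but no fiber $IV$, and $\rho=4$ otherwise. The last sum in \eqref{eq:two} is then at least $-c/\rho$. Moreover,
\begin{equation}\label{eq:mu}F^*_\red\cdot\overline L\ge F\cdot\overline L/\mu.\end{equation}
Therefore
\begin{equation}\label{eq:bound}d-1\ge\frac{3m}{\mu}+c\left(\frac m\mu-\frac1\rho\right).\end{equation}

We claim that \eqref{eq:mu}, and hence \eqref{eq:bound}, is strict if $\gcd(m,\mu)>1$. Write $F^*=\mu C_0+R$, where $C_0$ is the only component of multiplicity $\mu$. Equality would give $R\cdot\overline L=0$, so $\sigma$ would contract every component of $\pi^*R$. The curves contracted by $\sigma$ are part of a basis of $\operatorname{Pic}(M)$, and $R$ has a component of multiplicity one. The class of $\pi^*R$ would thus be primitive. But $R\sim-mK_S-\mu C_0$ is divisible by $\gcd(m,\mu)$, a contradiction.

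This proves the lower bound in \eqref{eq:fib} whenever $m\rho\ge\mu$. Counting Euler numbers shows that $m\rho<\mu$ only in two of the excluded cases, or when $m=1$ and $\mu\ge3$. In the latter case \eqref{eq:fib} gives the value two, and we already know that $\delta(\cF)\ge2$.

\subsection{Attaining the bound}
If $\mu=1$, any birational morphism $S\to\PP^2$ gives a model of degree $3m+1$, by \eqref{eq:KF}. Suppose that $\mu>1$. We must contract $S$ onto the plane so that the image of $F^*_\red$ has the right degree.

A \emph{marking} of $S$ is an orthogonal basis $e_0,\dots,e_9$ of $\operatorname{Pic}(S)$ with $e_0^2=1$, $e_i^2=-1$ for $i>0$, and $K_S=-3e_0+e_1+\dots+e_9$. The argument for the following lemma is standard for anticanonical surfaces; compare \cite{Ha}.

\begin{lemma}\label{lem:mark}
Suppose that a marking satisfies $e_0\cdot C\ge0$ for every component $C$ of $F^*$. Then $\cF$ has a planar model of degree $1+e_0\cdot F^*_\red$.
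\end{lemma}

\begin{proof}
By Riemann--Roch, all the classes of any marking are effective. If a $(-2)$-curve $C$ has $e_0\cdot C<0$, it lies in a fiber other than $F^*$. Reflection in $C$ gives a new marking with the same intersection numbers on $F^*$, and lowers the degree of $e_0$ with respect to an ample class. After finitely many steps, $e_0$ is non-negative on all $(-2)$-curves.

A $(-1)$-curve of class $ae_0-\sum b_ie_i$ satisfies $\sum b_i=3a-1$ and $\sum b_i^2=a^2+1$. If $a<0$, the Cauchy--Schwarz inequality forces $a=-1$. Then $\sum b_i=-4$ and $\sum b_i^2=2$, which is impossible for integers. Since $-K_S$ is nef, there are no other negative curves. So the effective class $e_0$ is nef.

An effective divisor of class $e_9$ therefore has a component $C$ with $e_0\cdot C=0$ and $K_S\cdot C<0$. As $e_0^\perp$ is negative definite, $C$ is a $(-1)$-curve, and its class is one of the $e_i$. Contract it and repeat with the remaining classes. After nine steps we reach $\PP^2$, and $e_0$ is the pull-back of a line. We conclude by \eqref{eq:deg} and \eqref{eq:KF}.
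\end{proof}

Consider now the abstract lattice with basis $e_0,\dots,e_9$, and let $K=-3e_0+e_1+\dots+e_9$. A \emph{configuration} is a family of classes $\alpha_0,\dots,\alpha_r\in K^\perp$ with the same intersection matrix as the components of $F^*$. Let $\mu_i$ be the multiplicities of these components, numbered so that $\mu_0=1$. The class $\sum\mu_i\alpha_i$ is isotropic, so it equals $-m'K$ for an integer $m'$, the \emph{index}. Thus $3m'=\sum\mu_i\,e_0\cdot\alpha_i$. We call $\sum e_0\cdot\alpha_i$ the \emph{degree} of the configuration.

\begin{lemma}\label{lem:conf}
Two configurations of the same type and index are related by an isometry fixing $K$.
\end{lemma}

\begin{proof}
The lattice is the orthogonal sum of $\langle K,e_9\rangle$ and a negative definite copy of $E_8$, which is isomorphic to $K^\perp/\ZZ K$. The images of $\alpha_1,\dots,\alpha_r$ in $E_8$ form a base of a root subsystem of type $D_4$, $E_6$, $E_7$ or $E_8$. For each of these types, the subsystems form a single orbit of the Weyl group \cite[Table~11]{Dy}. In particular, they are conjugate to subsystems given by subdiagrams, and span primitive sublattices.

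After an isometry, and a renumbering that preserves the $\mu_i$, we may thus suppose that $\alpha_i'=\alpha_i+k_iK$ for $i\ge1$. By primitivity and unimodularity, there is $\tau\in E_8$ with $\tau\cdot\alpha_i=k_i$ for $i\ge1$. The isometry
\[x\longmapsto x+(x\cdot\tau)K-(x\cdot K)\tau-\tfrac12\tau^2(x\cdot K)K\]
fixes $K$ and maps $\alpha_i$ to $\alpha_i'$ for $i\ge1$. It also maps $\alpha_0$ to $\alpha_0'$, because the indices agree.
\end{proof}

The components of $F^*$ form a configuration of index $m$. By the two lemmas, it suffices to find a configuration of index $m$, with all $e_0\cdot\alpha_i\ge0$, whose degree is one less than the right-hand side of \eqref{eq:fib}.

Subtracting $K$ from the class of multiplicity $\mu$ raises the index by $\mu$ and the degree by three. The right-hand side of \eqref{eq:fib} changes in the same way, so we only need $1\le m\le\mu$. The required degrees are then
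\[I_0^*:\ 2,4;\qquad IV^*:\ 1,2,4;\qquad III^*:\ 1,2,3,4;\qquad II^*:\ 1,2,2,3,3,4.\]

For a set $J$ of three or six indices, write $[J]=\frac{|J|}3e_0-\sum_{j\in J}e_j$. Each row of the following table is a configuration. It consists of the listed classes $[J]$, whose multiplicities appear as subscripts, and of the classes $e_i-e_{i+1}$ for the listed values of $i$.
\[\begin{array}{c|c|l|l|c}
\text{type}&\text{index}&\text{classes }[J]&\text{values of }i&\text{degree}\\ \hline
I_0^*&1&[135]_2,\ [789]_1&1,3,5&2\\
IV^*&1&[147]_3&1,2,4,5,7,8&1\\
IV^*&3&[789]_3,\ [134]_2,\ [356]_2,\ [125]_2&1,3,5&4\\
III^*&1&[145]_3&1,2,4,5,6,7,8&1\\
III^*&3&[124568]_4,\ [189]_1&1,2,4,5,6,8&3\\
II^*&1&[123]_3&1,2,3,4,5,6,7,8&1\\
II^*&3&[567]_5,\ [123]_4&1,2,3,5,6,7,8&2\\
II^*&4&[178]_6,\ [123456]_3&1,2,3,4,5,7,8&3\\
II^*&5&[123457]_6,\ [789]_3&1,2,3,4,5,7,8&3
\end{array}\]
The intersection matrices are checked with the rules
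\[[J]\cdot[J']=\tfrac19|J||J'|-|J\cap J'|,\qquad[J]\cdot(e_i-e_{i+1})=\mathbf{1}_J(i)-\mathbf{1}_J(i+1).\]

Finally, replacing every $\alpha_i$ by $-\alpha_i-(e_0\cdot\alpha_i)K$ preserves the intersection matrix and doubles every $e_0\cdot\alpha_i$. It therefore doubles both the index and the degree. This supplies the missing cases: $m=2$ for all four types, $m=4$ for $III^*$, and $m=6$ for $II^*$. The proof of Theorem~\ref{thm:fib} is complete.

\end{document}
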